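\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[totalwidth=16.5cm,totalheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{example}[Definition]{Example}

\def\NN{{\mathcal N}}
\def\SO{\mathrm{SO}}
\def\U{\mathrm{U}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\Z{{\mathbb Z}}
\def\Ad{\mathrm{Ad}}
\def\tb{\mathrm{tb}}
\def\rot{\mathrm{rot}}
\def\slk{\mathrm{sl}}
\def\st{\xi_{\mathrm{std}}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Finite group actions on the tight 3-sphere]{On the linearization of finite group actions on the tight contact 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

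\begin{abstract}
By geometrization, a smooth action of a finite group on the three-sphere is conjugate to an orthogonal action. We prove the contact version of this statement. Every finite group of contactomorphisms of the tight three-sphere is conjugate, by a contactomorphism, to a group of isometries preserving the Hopf fibration, and the latter is unique up to conjugation by such isometries. Nothing is assumed about fixed points or coorientations. As a consequence we classify the positive universally tight contact structures on all closed oriented spherical three-orbifolds. There are at most three on each orbifold, and they correspond to the Seifert fibrations covered by the Hopf fibration.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{linearization problem} asks whether a finite group of symmetries of a sphere can be conjugated to a group of linear maps. For diffeomorphisms of $S^3$ it contains the Smith conjecture and the spherical space form conjecture, and the work of Thurston and Perelman gives a positive answer (see \cite{BLP,DL}).

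The $3$-sphere carries a unique positive \emph{tight} contact structure $\st$ up to isotopy \cite{Be,El1}, namely the plane field orthogonal to the Hopf fibration. Its linear symmetries form the group
$$\NN=\U(2)\cup c\,\U(2)<\SO(4),$$
where $c$ is complex conjugation. By Eliashberg and Mishachev \cite{EM}, $\NN$ carries the homotopy type of the whole contactomorphism group. The contact linearization problem asks whether $\NN$ also contains a conjugate of each finite subgroup. Geometrization does not answer this. It makes the action linear but loses track of the contact structure, and the isotopy provided by Eliashberg's uniqueness theorem is not equivariant.

Some cases are known. Free actions preserving the coorientation fall under the classification of tight contact structures on lens spaces, due to Giroux and Honda \cite{Gi2,Ho}, and on small Seifert manifolds (see \cite{Wu,Gh,Ma}). The case of rotations about one transverse axis follows from \cite{El2,Et,HKP}, as we recall in Section \ref{sec:fixed}. For actions reversing the coorientation, \"Ozt\"urk and Salepci \cite{OS} proved the uniqueness of the real tight $S^3$ and $\R P^3$ and obtained partial results for the lens spaces $L(p,\pm1)$; see also the recent work of Torresani \cite{To} on anti-invariant tight structures. To our knowledge the general case was open. We settle it here.

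\begin{Theorem}\label{main}
Every finite group of contactomorphisms of $(S^3,\st)$ is conjugate, by a contactomorphism, to a subgroup of $\NN$. Two finite subgroups of $\NN$ are conjugate by a contactomorphism if and only if they are conjugate in $\NN$.
\end{Theorem}

In particular a finite group preserving the coorientation is conjugate to a subgroup of $\U(2)$.

Finite subgroups of $\NN$ up to conjugation in $\NN$ are the objects through which Mecchia and Seppi \cite{MS2} studied the Seifert fibrations of spherical $3$-orbifolds. Their observation is that one conjugacy class of subgroups of $\SO(4)$ may split into several classes in $\NN$, and that this produces orbifolds with several fibrations. The same splitting governs contact structures.

By a \emph{contact structure} on $\mathcal O=S^3/G$, with $G<\SO(4)$ finite, we mean a $G$-invariant contact plane field on $S^3$. It is \emph{universally tight} if it is tight on $S^3$, and \emph{coorientable} if $G$ preserves its coorientation. We write the elements of $G$ as $q\mapsto lqr^{-1}$, with $l,r$ unit quaternions, and let $L$ be the group of all the $l$ which occur.

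\begin{Theorem}\label{orbifolds}
The number of isotopy classes of positive universally tight contact structures on $\mathcal O=S^3/G$ is given by the following table.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$L$ & classes & coorientable classes\\
\hline
cyclic of order different from $4$ & $1$ & $1$\\
cyclic of order $4$ & $2$ & $1$\\
quaternion of order $8$ & $3$ & $0$\\
binary dihedral of order greater than $8$ & $1$ & $0$\\
binary tetrahedral, octahedral or icosahedral & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
Up to orientation-preserving diffeomorphism, these contact structures are in bijection with the Seifert fibrations of $\mathcal O$ whose lift to $S^3$ is equivalent, preserving the orientation, to the Hopf fibration.
\end{Theorem}

Our method starts from the idea of \cite{MS2}: we work on $S^3$ and ask in which way $G$ sits inside $\NN$. The coorientation character of the contact structure turns out to select an invariant Hopf fibration. We then use an equivariant version of Giroux's normal form on circle bundles \cite{Gi3}, which Massot \cite{Ma} extended to Seifert manifolds, and we compare it with explicit models built from invariant polynomials. The main difficulty is to find an orbit of Legendrian fibers for which the Bennequin inequality is sharp. The list of finite subgroups of $\SO(4)$ is not needed.

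\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the facts from contact topology that we use. Section \ref{sec:fixed} treats groups with a fixed point. In Section \ref{sec:fibers} we establish the normal form and reduce the problem to the existence of an extremal Legendrian fiber, which is proved in Section \ref{sec:extremal}. In Section \ref{sec:class} we find the invariant Hopf fibration and prove the two theorems.

\section{Contact structures with symmetry}\label{sec:prelim}

\subsection{The Hopf fibration and linear contact structures}
We regard $S^3$ as the set of unit quaternions $q=z_1+z_2j$. For $g\in\SO(4)$ given by $q\mapsto lqr^{-1}$, let $\Ad(g)\in\SO(3)$ be conjugation by $l$ on $\Im\HH$. For a unit vector $n\in\Im\HH$, the plane field $\xi_n=\xi_{-n}$ orthogonal to the vector field $q\mapsto nq$ is a positive tight contact structure, which we call \emph{linear}. One has $g_*\xi_n=\xi_{\Ad(g)n}$.

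We put $\st=\xi_i$. The vector field $\partial_\theta=iq$ generates the Hopf fibration $\pi:S^3\to S^2$, and two fibers have linking number $+1$. The group $\NN$ consists of the $g$ such that $\Ad(g)i=w_0(g)i$ with $w_0(g)=\pm1$. The kernel of $w_0$ is $\U(2)$, and the other elements reverse the orientations of the fibers and of the base. We shall use the forms
$$\alpha_0=\Im(\bar z_1dz_1+\bar z_2dz_2),\qquad \eta=z_1dz_2-z_2dz_1,\qquad \mathrm{vol}=\alpha_0\wedge\Re\eta\wedge\Im\eta .$$
They satisfy $\st=\ker\alpha_0$, $d\alpha_0=2\Re\eta\wedge\Im\eta$ and $d\eta=2i\,\alpha_0\wedge\eta$.

If a finite group $G$ preserves a contact structure $\xi$ on $S^3$, averaging gives a contact form $\alpha$ with $g^*\alpha=w(g)\alpha$. We call $w:G\to\{\pm1\}$ the \emph{coorientation character}.

\begin{Definition}
Let $G<\NN$ be finite. A contact structure is \emph{compatible} with $G$ if it is positive, tight and $G$-invariant, and its coorientation character is the restriction of $w_0$.
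\end{Definition}

Let $\xi$ be compatible with $G$ and let $g\neq1$ have fixed points. The relation $g^*\alpha=w_0(g)\alpha$ leaves two possibilities. If $g\in\U(2)$, its axis is a Hopf fiber and is transverse to $\xi$. Otherwise $g$ is a half-turn and its axis is Legendrian.

Sections \ref{sec:fixed} to \ref{sec:extremal} prove the following statement.

\begin{Theorem}\label{compatible}
If $\xi$ is compatible with a finite group $G<\NN$, there is a $G$-equivariant contactomorphism $(S^3,\xi)\to(S^3,\st)$.
\end{Theorem}

\subsection{Some facts on tight contact structures}
We use the language of convex surfaces \cite{Gi1,Ho}. The dividing set is denoted by $\Gamma$, and the positive and negative regions by $R_\pm$. We rely on the following results.

\begin{itemize}
\item[(F1)] A contactomorphism between the germs along the boundaries of two tight balls extends to the balls \cite{El1}. In the tight $S^3$, a Legendrian knot of genus $g$ satisfies $\tb+|\rot|\le 2g-1$ \cite{Be}. A transverse unknot is determined up to contact isotopy by its self-linking number $\slk\le-1$, and it is a stabilization if $\slk<-1$ \cite{El2}.

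\item[(F2)] A transverse unknot in an overtwisted $S^3$ has overtwisted complement \cite{Et}. A nontrivial cyclic cover of the tight $S^3$ branched over a transverse stabilization is overtwisted \cite{HKP}.

\item[(F3)] In a tight manifold, the dividing set of a convex sphere is connected, and that of any other convex surface has no contractible closed component. A Legendrian curve $C$ on a convex surface has twisting $-\frac12\#(C\cap\Gamma)$ relative to the surface. The rotation number of a Legendrian boundary is $\chi(R_+)-\chi(R_-)$. A convex disc with $\tb\le-2$ yields a bypass along its boundary \cite[\S3]{Ho}. The attaching arc of a bypass can be slid along $\Gamma$, and two bypasses attached from opposite sides along one arc give an overtwisted disc (see \cite{HKM}).

\item[(F4)] Attach a bypass to a convex torus with $2j$ dividing curves in a tight manifold \cite[\S3.4]{Ho}. If the arc misses some dividing curve, the slope does not change. If it meets three distinct curves, $j$ drops by one. If $j=1$ and the slope changes, then $j$ remains $1$ and the new slope is a Farey neighbor of the old one. If $j=1$ and the arc lies on a ruling curve meeting $\Gamma$ at least four times, the new slope is one of the two consecutive Farey neighbors between which the ruling slope lies.

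\item[(F5)] A tight lens space is the union of a thickened torus and of standard neighborhoods of two Legendrian cores of maximal twisting. This gives a bijection between its cooriented tight structures and the minimally twisting tight structures on the thickened torus, up to isotopy. The universally tight ones are the quotient of $\st$ with its two coorientations, and they correspond to universally tight thickened tori. Consider a universally tight, minimally twisting thickened torus with two dividing curves on each side. Its relative Euler class is, up to sign, dual to the difference of the classes of these curves. Finally, a tight solid torus contains convex tori with two dividing curves of every slope between the boundary slope and the meridian. See \cite[\S4 and Proposition 5.1]{Ho} and \cite{Gi2}.
\end{itemize}

\subsection{Invariant convex surfaces}
Let $K$ be a finite group of contactomorphisms with coorientation character $w$. Let $S$ be a compact oriented $K$-invariant surface, closed or with Legendrian boundary. A singular foliation of $S$ is \emph{invariant} if it is defined by a form $\beta$ with $g^*\beta=w(g)\beta$. The next two lemmas adapt standard results; for an involution compare \cite{OS}.

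\begin{Lemma}\label{flex}
\begin{enumerate}
\item The characteristic foliation of $S$ determines the germ of the contact structure along $S$ up to equivariant isotopy.
\item If $S$ is convex, it has an invariant dividing set $\Gamma$, unique up to equivariant isotopy.
\item Every invariant foliation divided by $\Gamma$ becomes the characteristic foliation after an equivariant isotopy of $S$ in an arbitrarily small neighborhood.
\item Suppose that the elements preserving $R_+$ act freely on $S$. Let $C$ be an invariant multicurve transverse to $\Gamma$, which avoids the fixed points and each of whose components meets $\Gamma$. Then $C$ can be made Legendrian by such an isotopy.
\end{enumerate}
In (1) and (3) nothing need be moved on a collar of $\partial S$ where the data already agree.
\end{Lemma}

\begin{proof}
Contact vector fields positively transverse to $S$ form a convex set. The group acts on it, with a change of sign for the elements which exchange the sides of $S$. Averaging gives (2). The proofs of (1) and (3) in \cite{Gi1} choose auxiliary data in convex sets, interpolate linearly between contact forms and apply Moser's method. With averaged data, the resulting isotopies are equivariant. For (4), the foliation containing $C$ is constructed in \cite[Theorem 3.7]{Ho} separately on $R_+$ and $R_-$, starting from a collar of $\Gamma$. We choose an invariant collar and perform the construction in the quotient by the elements preserving $R_+$. If some element exchanges the two regions, we use it to transport the foliation from $R_+$ to $R_-$. Then (3) applies.
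\end{proof}

A curve of $S$ fixed pointwise by a nontrivial element is called a \emph{mirror}.

\begin{Lemma}\label{generic}
Let $S$ have genus zero. Suppose that $K$ acts freely near $\partial S$, and that the twisting along each boundary component is negative. If there are mirrors, suppose that $S$ is closed, that the mirrors are Legendrian, and that along them $\xi$ turns everywhere strictly negatively with respect to $TS$. Then $S$ becomes convex after a small equivariant isotopy fixing $\partial S$. If a collar of $\partial S$ is already convex and ruled by Legendrian circles, a smaller collar can be kept fixed.
\end{Lemma}

\begin{proof}
We normalize a collar of the boundary in the quotient, as in \cite[Proposition 3.1]{Ho}. In genus zero the Poincar\'e--Bendixson theorem applies. By Giroux's criterion \cite[\S2]{Gi2}, it is then enough to make singular points and closed leaves nondegenerate, and to remove the connections from a negative to a positive saddle.

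Singular points with nontrivial stabilizer are centers of rotations with $w=1$, or lie on mirrors. They are finite in number, and an equivariant change of the $2$-jet of $S$ makes them nondegenerate. By the twisting hypothesis, the leaves inside mirrors run from positive to negative singular points. No other leaf meets a mirror.

An isolated fixed point of an element with $w=-1$ is a regular point of the foliation, because the Legendrian axis is transverse to $S$. Consider a closed leaf or a saddle connection through such a point. It is symmetric, so half of it joins that point to another such point or to a saddle. A bump on this half, repeated by $K$, destroys the coincidence. Thus generically all closed leaves, and all connections outside the mirrors, lie in the free part of $S$. There the usual Kupka--Smale perturbations can be made in the quotient.

For the last statement, cut $S$ along a ruling circle inside the collar. Since the twisting is already monotone, the inner part can be perturbed by a $C^\infty$-small amount. We taper the perturbation off in the collar, which stays convex. Two convex surfaces glued smoothly along a Legendrian circle form a convex surface: the foliation is tangent to the circle, so the functions defining the two dividing sets can be patched by a logarithmic cut-off in the normal coordinate.
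\end{proof}

\section{Groups with a fixed point}\label{sec:fixed}

For $n\ge1$ let $K_n$ be generated by $(z_1,z_2)\mapsto(z_1,e^{2\pi i/n}z_2)$, and let $K_n^c=\langle K_n,c\rangle$. These groups preserve the hemispheres $B_\pm=\{\pm\Re z_1\ge0\}$. If $K$ is one of them, a \emph{tight $K$-ball} is a copy of $B_+$ with a tight invariant contact structure whose coorientation character is $w_0$.

\begin{Proposition}\label{balls}
Let $K=K_n$ or $K=K_n^c$.
\begin{enumerate}
\item Theorem \ref{compatible} holds for $K$.
\item An equivariant contactomorphism between the germs along the boundaries of two tight $K$-balls extends to an equivariant contactomorphism of the balls.
\end{enumerate}
\end{Proposition}

\begin{proof}
For the trivial group this is Eliashberg's theorem, so let $K\ne1$.

\emph{Statement (1) implies (2).} By Lemma \ref{generic} we find an invariant convex sphere in the common collar. Its dividing set is one invariant circle. If $n\geq2$ it separates the two fixed points of $K_n$, and it contains the fixed points of the elements with $w_0=-1$. So it is equivariantly isotopic to the dividing set of $\partial B_+$ for $\st$. By Lemma \ref{flex} we may therefore assume that both balls agree with $(B_+,\st)$ near the boundary.

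Glue $(B_-,\st)$ to one of the balls. The result is tight by (F1). The action is smoothly linear by geometrization, and it is identified by the tangent representation at the center $x$ of $B_-$. So (1) gives an equivariant contactomorphism $f$ onto $(S^3,\st)$. It suffices to make $f$ the identity near $B_-$, and to do the same for the other ball.

The centralizer of $K$ in $\NN$ is transitive on the fixed set of $K$. Its stabilizer at $x$ meets every component of the group of $K$-equivariant linear automorphisms of $(\st)_x$: use $(z_1,z_2)\mapsto(z_1,-z_2)$ and, for $n\le2$, also $c$. Hence we may assume that $f(x)=x$ and that $df_x$ lies in the identity component of that group. Now use the Heisenberg dilations with fixed points $\pm x$. They commute with $K$ and contract $B_-$ to $x$. Conjugating by them deforms $f$, near $B_-$, to its graded linear part through equivariant contact embeddings, and the linear part can be deformed to the identity. Extending this isotopy with averaged Hamiltonians gives the required correction of $f$.

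\emph{Statement (1) for $K_n$.} The axis is transverse. It has an invariant neighborhood, framed by the Seifert framing, with contact form $d\theta+\rho\,d\varphi$, where $\rho$ is the squared radius. The coordinates $(\theta,\rho/n,n\varphi)$ make $S^3/K_n$ a contact $3$-sphere in which the branch set is a transverse unknot. The complement of this unknot has a tight cover, so it is tight. By (F2) the quotient sphere is tight and the unknot is not a stabilization. By (F1) the quotient pairs for $\xi$ and $\st$ are contactomorphic. By uniqueness of framed standard neighborhoods we may take the contactomorphism to be the identity in the above coordinates. It then lifts.

\emph{Statement (1) for $K_n^c$.} The sphere $S=\{\Im z_1=0\}$ is invariant, and its mirrors are the Legendrian axes. If $n=1$, the twisting along the mirror is $\tb\le-1$. If $n\ge2$, then $\xi=TS$ at the poles $(\pm1,0)$, and the mirrors form $2n$ arcs between the poles. Each arc, together with its image under a generator of $K_n$, forms a Legendrian unknot with two corners. The invariant $\tb$ of this unknot is twice the twisting along the arc, so this twisting is negative too.

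We can thus rotate $S$ equivariantly about the mirrors until the turning is everywhere negative, and apply Lemma \ref{generic}. The dividing set is one invariant circle, on which each reflection has two fixed points. It is therefore equivariantly isotopic to the dividing set for $\st$. By Lemma \ref{flex} we may assume that $\xi=\st$ near $S$. The two sides of $S$ are tight $K_n$-balls exchanged by $c$. We apply (2) for $K_n$ on one side and use $c$ on the other.
\end{proof}

\section{Legendrian fibers}\label{sec:fibers}

\subsection{Invariant Heegaard tori}\label{subsec:tori}
Let $K<\NN$ be a finite group preserving a Hopf fiber, and let $\xi$ be compatible with $K$. After a conjugation in $\U(2)$, the fiber is $\{z_1=0\}$, the group $A=K\cap\U(2)$ is diagonal, and $K$ is either $A$ or $A\cup cA$.

By an \emph{invariant torus} we mean a convex torus $T$ which is $K$-equivariantly isotopic to $\{|z_1|=|z_2|\}$. It bounds solid tori $V$ and $V'$, corresponding to the fibers $z_1=0$ and $z_2=0$. Their meridians $\mu$ and $\mu'$ are oriented so that the class of a Hopf fiber is $\mu+\mu'$. Evaluation on $(\mu,\mu')$ identifies $H^1(T;\Z)$ with $\Z^2$. It identifies $H^1(T/A;\Z)$ with
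$$M=\{(k,k')\in\Z^2 : z_1^kz_2^{k'}\text{ is $A$-invariant}\}.$$

The torus $T/A$ has $2j$ parallel essential dividing curves. If $c\in K$, it acts on $T/A$ with four fixed points and exchanges $R_+$ and $R_-$. So the fixed points lie on $\Gamma$, and exactly two dividing curves are $c$-invariant. In all cases the action and the dividing set are linear in suitable coordinates. By Lemma \ref{flex} we can give $T$ an invariant linear Legendrian ruling of any slope other than the dividing slope.

Let $v(T)=(k,k')$ be $j$ times a primitive element of $M$ which vanishes on the dividing curves. A ruling curve of $T$ in the class $\lambda$ meets $\Gamma$ in $2|v(\lambda)|$ points. We have $kk'>0$. Otherwise a Legendrian curve parallel to $\Gamma$ would be an $(a,b)$-torus knot with $a,b\ge0$ and $\tb=ab$, against (F1). We normalize $k,k'>0$, and regard $k$, $k'$ and $\tau=k+k'$ as linear functions of $v$.

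The rotation numbers of ruling curves depend linearly on their homology class \cite[\S4]{EH}. They define $\varrho(T)=(r,r')\in\Z^2$. For two disjoint tori, the difference of the classes $\varrho$ is the relative Euler class of the region between them. A ruling in the class $\mu$ has $\tb=-k$. Hence
\begin{equation}\label{eq:torus}
|r|\le k-1,\qquad \tb(F)=1-\tau,\qquad \rot(F)=r+r',
\end{equation}
where $F$ is a ruling in the class of the fiber.

\begin{Lemma}\label{solid}
Let two tight $K$-invariant contact structures on $V$ agree near the invariant torus $\partial V$. Suppose that they have the same number $r$, and that $|r|=k-1$. Then they are related by an equivariant contactomorphism which is the identity near $\partial V$.
\end{Lemma}

\begin{proof}
Working in the common collar, we rule the boundary by meridians. Let $K_n<A$ be the group of rotations about the core. A generic ruling curve bounds a meridian disc $D$ with stabilizer $K_n$ whose distinct translates are disjoint. We make $D$ convex for each of the two structures, by Lemma \ref{generic}.

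In both cases $k$ dividing arcs cut $D$ into $k+1$ discs. Since $|r|=k-1$, there are $k$ half-discs of one sign along the boundary and one central region. The sign is prescribed by $r$ if $k>1$. If $n>1$, the fixed point lies in the central region. The two dividing sets are therefore equivariantly isotopic. By Lemma \ref{flex} we may assume that the two structures agree near $\partial V\cup K\cdot D$.

What remains is a union of balls, each with stabilizer of type $K_n$ or $K_n^c$. We apply Proposition \ref{balls}(2) to one ball in each orbit.
\end{proof}

\subsection{A normal form}
Let $\xi$ be compatible with a finite group $G<\NN$. Let $\overline G$ be the group induced on $S^2$. The kernel $Z$ of $G\to\overline G$ consists of scalars. A Hopf fiber is \emph{generic} if its stabilizer is $Z$. The regular part of $S^2/\overline G$ is connected, so the orbits of any two generic fibers are equivariantly isotopic.

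\begin{Definition}
A \emph{Legendrian fiber} is a Legendrian knot $F$ which is the image of a generic fiber under a $G$-equivariant isotopy of $S^3$. We put
$$\tau(F)=1-\tb(F)\ge2,\qquad d(F)=\tau(F)-2-|\rot(F)|\ge0,$$
and we call $F$ \emph{extremal} if $d(F)=0$.
\end{Definition}

Legendrian fibers exist, by Legendrian approximation in the quotient.

Fix a connected $\overline G$-invariant graph in $S^2$ with two properties. Its vertices form one free orbit, and the stabilizer of each edge is trivial or generated by a reflection reversing the edge. To obtain it, start from one regular point of $S^2/\overline G$. Draw loops, and arcs ending transversally on the mirror boundary, until every complementary region is a quotient of a disc. Then lift.

Let $R$ be a thin invariant regular neighborhood of the graph. We call \emph{faces} the closures $\sigma$ of the components of $S^2\setminus R$. Each face is a disc and contains a point fixed by its stabilizer $G_\sigma<G$. We choose these centers equivariantly, and we let $\ell_\sigma$ be a unit linear form on $\C^2$ vanishing on the fiber over the center of $\sigma$. The notation of Subsection \ref{subsec:tori} will be applied to $K=G_\sigma$ and $V_\sigma=\pi^{-1}(\sigma)$.

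\begin{Proposition}\label{normal}
Let $F_0$ be a Legendrian fiber. After an equivariant isotopy, $\xi=\ker\Re(p\eta)$ near $\pi^{-1}(R)$, where
$$p=C\prod_\sigma\ell_\sigma^{\,k_\sigma-1},\qquad k_\sigma\ge1,\qquad g^*\Re(p\eta)=w_0(g)\Re(p\eta)\ \text{ for }g\in G.$$
A generic fiber $F$ over $R$ satisfies $\tau:=\tau(F)\le\tau(F_0)$ and $d(F)\le d(F_0)$. Each $\partial V_\sigma$ is an invariant torus for $G_\sigma$, with $v(\partial V_\sigma)=(k_\sigma,\tau-k_\sigma)$. If $r_\sigma$ is the first entry of $\varrho(\partial V_\sigma)$, then
\begin{equation}\label{eq:sums}
\sum_\sigma(k_\sigma-1)=\tau-2,\qquad\sum_\sigma r_\sigma=\rot(F).
\end{equation}
\end{Proposition}

\begin{proof}
Choose a Legendrian fiber $F$ with $\tau$ minimal among those with $d(F)\le d(F_0)$. We may assume that $F$ is the fiber over a vertex. Its twisting relative to the fibration is $-\tau$. By the neighborhood theorem, applied in the quotient by $Z$, we may assume that near $F$ the structure is $\ker(\cos\tau\theta\,dx-\sin\tau\theta\,dy)$, where $x,y$ are coordinates on the base. In particular $\xi$ is tangent to the fibers near all the vertices.

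\emph{The edges.} Shorten each edge slightly, and consider the annulus $Q$ over it. These annuli are pairwise disjoint and are ruled near their boundaries. We make them convex by Lemma \ref{generic}.

Suppose that a dividing arc of $Q$ has both ends on one boundary component $F_1$. Take an innermost half-disc cut off along $F_1$, together with its $Z$-translates. Let $F'$ be the curve obtained by pushing $F_1$ across these half-discs. Any element reversing $Q$ sends them to half-discs along the other boundary component. So $F'$ can be chosen disjoint from its translates by elements outside $Z$.

The curve $F'$ meets $\Gamma$, since otherwise its Legendrian realization would be an unknot with $\tb=1$. By Lemma \ref{flex}(4) it becomes a Legendrian fiber. By (F3), $\tau(F')=\tau-|Z|$, and the rotation number changes by $\pm|Z|$. Hence $d(F')\le d(F)$, contrary to the choice of $F$.

Thus all dividing arcs of $Q$ run across. After an equivariant isotopy they are transverse to the fibers, and by Lemma \ref{flex}(3) the fibers of $Q$ become a Legendrian ruling. The characteristic foliation is then defined by $f(x,\theta)dx$, where $x$ is a coordinate along the edge and $f$ has simple zeros on each fiber.

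Let $y$ be a coordinate transverse to the edge. The same foliation is induced by every form $f\,dx+u\,dy$ with $uf_\theta-fu_\theta>0$. On each fiber this is a nonempty convex condition on $u$. So $u$ can be chosen equivariantly, and equal to the given function near the vertices. By Lemma \ref{flex}(1) we may assume that $\xi$ is tangent to the fibers over a neighborhood of $R$.

\emph{The numerical data.} Over this neighborhood the averaged contact form is $\Re(P\eta)$, for a nowhere vanishing complex function $P$. One computes
$$\Re(P\eta)\wedge d\Re(P\eta)=|P|^2\,(2+\partial_\theta\arg P)\,\mathrm{vol}.$$
The degree of $P$ on a fiber is $\tau-2$. Let $k_\sigma-1$ be its degree on the meridian of $V_\sigma$. These meridians generate $H_1(\pi^{-1}(R))$ and their sum is the class of the fiber. This gives the first identity in \eqref{eq:sums}. The second follows in the same way, from the winding of the section $\partial_\theta$ of $\xi$ in a global trivialization.

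Here $\xi$ is a fiberwise cover of the canonical contact structure on the bundle of cotangent directions of the base. Hence vector fields on the base lift canonically to contact vector fields. Lifting an invariant field $\nu$ transverse to $\partial\sigma$ shows that $\partial V_\sigma$ is convex, with dividing set $\{\Re(P\eta(\nu))=0\}$. The function $\eta(\nu)$ has degrees $(1,1)$ on $(\mu,\mu')$. So $v(\partial V_\sigma)=\pm(k_\sigma,\tau-k_\sigma)$. Since the entries have the same sign and $\tau>0$, we get $0<k_\sigma<\tau$.

\emph{The polynomial.} Put $p=\prod\ell_\sigma^{k_\sigma-1}$. Then $P/p$ has degree zero on all loops, so $P/p=e^h$. Let $G$ act on complex functions and forms by pull-back, followed by complex conjugation when $w_0=-1$. It multiplies $P\eta$ by $w_0$ and $p\eta$ by constants, so it changes $h$ by constants. Thus $h$ differs from its average by a constant, which we absorb in $p$.

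Now $h$ is invariant, and $p\eta$ has the required symmetry. The forms $\Re(e^{th}p\eta)$, $t\in[0,1]$, have the same symmetry. They are contact, because the condition $2+\partial_\theta\arg P>0$ is convex. The corresponding Gray isotopy moves points along the fibers, and we extend it equivariantly to $S^3$.
\end{proof}

\subsection{Polynomial models}\label{subsec:models}
Let $p$ be as above and put $\beta=\Re(p\eta)$. Since $p$ is homogeneous of degree $\tau-2$, we have $d(p\eta)=i\tau\,\alpha_0\wedge p\eta$. For a function $f$ on the base it follows that
\begin{equation}\label{eq:model}
(\beta+f\alpha_0)\wedge d(\beta+f\alpha_0)=(\tau|p|^2+2f^2)\,\mathrm{vol}+\beta\wedge df\wedge\alpha_0.
\end{equation}
Choose an invariant function $f_0:S^2\to[0,1]$, equal to $1$ near the zeros of $p$ and supported in the interior of the faces with $k_\sigma>1$. For small $\varepsilon>0$ put
$$\xi_p^\pm=\ker(\beta\pm\varepsilon f_0\alpha_0).$$

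\begin{Lemma}\label{model}
The plane fields $\xi_p^\pm$ are contact structures, equivariantly isotopic to $\st$. For $\xi_p^\pm$, a fiber over $R$ has rotation number $\mp(\tau-2)$.
\end{Lemma}

\begin{proof}
The function $|p|$ is bounded below on the support of $df_0$. So for small $\varepsilon$, \eqref{eq:model} is positive for all $f=\pm\varepsilon((1-t)f_0+t)$, $t\in[0,1]$. Once $f$ is constant, \eqref{eq:model} stays positive as we scale $p$ to zero. Gray's theorem gives the isotopy.

For $t>0$ the planes are transverse to the fibers, and $\eta$ trivializes them. This trivialization preserves the orientation if $f>0$ and reverses it if $f<0$. Over $R$ the section $\partial_\theta$ deforms to a section whose $\eta$-coordinate is a nonzero real multiple of $\bar p$. Its degree on a fiber is $-(\tau-2)$.
\end{proof}

\begin{Proposition}\label{reduction}
If there is an extremal Legendrian fiber, then $\xi$ is equivariantly contactomorphic to $\st$.
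\end{Proposition}

\begin{proof}
By Proposition \ref{normal} we put $\xi$ in normal form with $|\rot(F)|=\tau-2$. One of the models $\xi_p^\pm$ has the same rotation number, and it agrees with $\xi$ near $\pi^{-1}(R)$. For both structures, \eqref{eq:torus} and \eqref{eq:sums} force $r_\sigma=\epsilon(k_\sigma-1)$ for all $\sigma$, with the same sign $\epsilon$. We apply Lemma \ref{solid} to one face in each orbit.
\end{proof}

\section{Existence of an extremal fiber}\label{sec:extremal}

\subsection{Attaching bypasses equivariantly}
We return to the setting of Subsection \ref{subsec:tori}. In this subsection we assume that $A$ acts freely on $S^3$.

Let $m=|A|$. The lattice $M$ contains vectors $u=(1,b)$ and $u'=(b',1)$ with $1\le b,b'\le m$. Both $\{u,(0,m)\}$ and $\{u',(m,0)\}$ are bases of $M$. A vector is \emph{central} if it lies in the closed cone spanned by $u$ and $u'$.

A primitive vector $v$ of the open positive quadrant which is not central lies in the interior of the cone spanned by one of the two bases. By the Euclidean algorithm, $v=v_1+v_2$ for a basis $\{v_1,v_2\}$ of $M$ contained in that closed cone. We call $v_1,v_2$ the \emph{parents} of $v$. Either they form the initial basis, or one of $\pm(v_1-v_2)$ lies in the cone. The Farey neighbors of $v$ are the vectors $v_1+tv$ and $v_2+tv$, for integers $t\ge0$.

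\begin{Lemma}\label{central}
If $j=1$ and $v(T)$ is central, then $\varrho(T)=\pm(k-1,k'-1)$.
\end{Lemma}

\begin{proof}
By (F5) there are convex tori $T_1\subset V/A$ and $T_2\subset V'/A$ with two dividing curves, of classes $u$ and $u'$. They bound standard neighborhoods of Legendrian cores of maximal twisting. The lens space $S^3/A$ is universally tight. By (F5), so is the region between $T_1$ and $T_2$, and hence so are the two parts into which $T/A$ cuts it. The Euler classes of the two parts add up to that of the region, so
$$\varrho(T)-\varrho(T_1)=\epsilon(v-u),\qquad\varrho(T)-\varrho(T_2)=\epsilon(v-u')$$
with one sign $\epsilon$. The first entry of $\varrho(T_1)$ and the second entry of $\varrho(T_2)$ vanish by \eqref{eq:torus}. The claim follows.
\end{proof}

Suppose now that $k>1$. Rule $T$ by meridians, and take a generic meridian disc of $V$. Its translates are disjoint. By (F3) it yields a bypass, with attaching arc $a\subset T/A$. We attach this bypass and all its translates, and we obtain an invariant torus $T^*\subset V$. Put $v^*=v(T^*)$.

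On $T/A$ we have attached one bypass along $a$ and, if $c\in K$, a second one along $c(a)$. The meridian containing $a$ is disjoint from $c(a)$, and it loses two intersection points with the dividing set. Therefore
\begin{equation}\label{eq:kdrops}
k(v^*)<k(v).
\end{equation}
We need to know when $\tau$ decreases too.

If $j=2$ and $c\in K$, number the dividing curves of $T/A$ cyclically as $\gamma_1,\dots,\gamma_4$, so that $c$ preserves $\gamma_1$ and $\gamma_3$. We say that a side of $T$ is \emph{blocked} if its quotient by $A$ contains a bypass whose attaching arc meets $\gamma_1,\gamma_2,\gamma_3$ in this order.

\begin{Lemma}\label{four}
Let $j=2$. If $V$ is not blocked, then $v^*=v/2$. The two sides of $T$ are never both blocked.
\end{Lemma}

\begin{proof}
If $V$ is not blocked, then either $c\notin K$, or $a$ is centered on $\gamma_1$ or $\gamma_3$ and $c(a)$ is centered on the same curve. In both cases one dividing curve is untouched. The slope is unchanged, and \eqref{eq:kdrops} gives $v^*=v/2$. Any two attaching arcs meeting $\gamma_1,\gamma_2,\gamma_3$ can be slid to each other. So two blocked sides would give an overtwisted disc, by (F3).
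\end{proof}

\begin{Lemma}\label{alternatives}
If $k>1$, at least one of the following holds.
\begin{itemize}
\item[(a)] $\tau(v^*)<\tau(v)$.
\item[(b)] $\varrho(T)=\pm(k-1,k'-1)$.
\item[(c)] $j=2$, $V$ is blocked and $\varrho(T)=\pm(1,1)$.
\item[(d)] $k'=1$, $\tau(v^*)=\tau(v)$, and $T^*/A$ has four dividing curves.
\end{itemize}
\end{Lemma}

\begin{proof}
\emph{Suppose $j\ge3$.} By (F4) neither bypass changes the slope. So \eqref{eq:kdrops} gives (a).

\emph{Suppose $j=2$,} and write $v=2v_0$. By Lemma \ref{four} we may assume that $V$ is blocked. The first bypass alone produces an $A$-invariant torus $T_0$ with class $v_0$. On $T/A$ it leaves the rotation number of the untouched dividing slope unchanged. It destabilizes once a curve through $a$ which meets each dividing curve once. Hence $\varrho(T)-\varrho(T_0)=\pm v_0$.

If $v_0$ is central, Lemma \ref{central}, applied to the group $A$, gives $\varrho(T)=\epsilon(v_0-(1,1))\pm v_0$. This is (b) or (c).

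If $v_0$ is not central, then by (F4) and \eqref{eq:kdrops} the second bypass gives either $v^*=v_0$, or $v^*=v_1+tv_0$ with $v_1$ a parent of $v_0$ and $t\le1$. Since $\tau(v_1)<\tau(v_0)$, we obtain (a).

\emph{Suppose $j=1$.} If $v$ is central, (b) holds. Otherwise the meridian slope lies between the parents of $v$, on the side not containing $v$. By (F4) the first bypass replaces $v$ by a parent, which we call $v_1$. We claim that
\begin{equation}\label{eq:outcomes}
v^*\in\{v_1,\ \pm(v_1-v_2),\ 2v_1\}.
\end{equation}

This is clear if $c\notin K$. Otherwise choose linear coordinates on $T/A=\R^2/\Z^2$ in which the dividing curves are $x=0$ and $x=1/2$, and $a$ is the segment from $(0,0)$ to $(1,\delta)$ with $0<\delta<1$. The parents have slopes $0$ and $1$. Since $c$ preserves both dividing curves, $c(a)=a+(0,s)$ with $0<s<1$ and $s\neq\delta,1-\delta$. The resulting dividing set depends only on the component of $(\delta,s)$ in the complement of the diagonals of the unit square.

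In the lower and upper triangles, the two arcs can be made close and parallel. Stacking two copies of the bypass move on three strands gives the same diagram as one copy. So $v^*=v_1$.

In the left and right triangles, we let $\delta$ tend to $0$ or $1$. The two arcs then lie in disjoint parallel annuli whose cores have the slope of a parent, and the same move is made in both annuli. The effect of one move is known. If the cores have the slope of $v_2$, it is the Dehn twist taking $v$ to $v-v_2=v_1$, and two moves give $\pm(v_1-v_2)$. If the cores have the slope of $v_1$, it replaces two crossing arcs by a core circle and two boundary-parallel arcs, and two moves give $2v_1$. This proves \eqref{eq:outcomes}.

The first two outcomes give (a). If $v^*=2v_1$, put $e=v-v^*=v_2-v_1$. Then $k(e)>0$ by \eqref{eq:kdrops}. If the parents are not the initial basis, $e$ lies in the closed positive quadrant and (a) holds. They cannot be $\{u,(0,m)\}$, because $k>1$. There remains $v=u'+(m,0)$. Here $k'=1$ and $e=(m-b',-1)$ with $m-b'\ge1$. So $\tau(e)\ge0$, and (a) or (d) holds.
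\end{proof}

\subsection{Proof of Theorem \ref{compatible}}
By Proposition \ref{reduction} we only have to find an extremal Legendrian fiber. Put $G_0=G\cap\U(2)$.

\begin{case}
The group $G_0$ does not act freely.
\end{case}

Then $G_0$ contains a conjugate of $K_n$ with $n\ge2$. Its axis is a transverse Hopf fiber, and by Proposition \ref{balls}(1) it has $\slk=-1$. A nearby generic fiber is also transverse with $\slk=-1$. Take a Legendrian approximation of the image of this fiber in $S^3/G$, and lift it. We obtain a Legendrian fiber with a transverse push-off of self-linking number $-1$. It is extremal.

\begin{case}
The group $G_0$ acts freely.
\end{case}

Apply Proposition \ref{normal} to a Legendrian fiber with $\tau$ minimal. Suppose that the resulting fiber $F$ is not extremal. Then $\tau>2$, so some face has $k_\sigma>1$. We apply Lemma \ref{alternatives} to $\partial V_\sigma$ for every such face.

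A generic ruling curve of $T^*\subset V_\sigma$ in the class of the fiber is a Legendrian fiber for $G$. Indeed $T^*$ is equivariantly parallel to $\partial V_\sigma$ inside $V_\sigma$. Moreover $T^*/G_\sigma$ is a torus or a sphere with four cone points, and on these an essential simple closed curve is determined up to isotopy by its slope. So (a) contradicts the minimality of $\tau$. Alternative (b) would make $F$ extremal, by \eqref{eq:torus}.

Suppose that (d) holds. Then $k_\sigma=\tau-1$, and by \eqref{eq:sums} every other face has $k=1$. Hence $G=G_\sigma$. By Lemma \ref{four}, one of the two sides of $T^*$ contains a $G$-invariant torus on which $\tau$ is halved. This again contradicts minimality.

Thus (c) holds for every face with $k_\sigma>1$. By \eqref{eq:torus}, $\rot(F)=\pm2$, and each such face has $r_\sigma=\rot(F)/2$. The faces with $k_\sigma=1$ have $r_\sigma=0$. By \eqref{eq:sums} there are exactly two faces $\sigma,\sigma'$ with $k>1$. In particular $G_\sigma=G_{\sigma'}$.

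By Lemma \ref{solid} we may replace $\xi$ by $\xi_p^+$ over all the other faces. Now $\xi$ is tangent to the fibers over the whole annulus between $\sigma$ and $\sigma'$. Take a $G_\sigma$-invariant vector field running across this annulus. Its canonical lift is a contact vector field, whose flow identifies $\partial V_\sigma$ with $\partial V_{\sigma'}$. This identification is equivariant and preserves characteristic foliations and dividing sets.

Since $V_{\sigma'}$ is blocked, so is the outer side of $\partial V_\sigma$. The inner side $V_\sigma$ is blocked as well. This contradicts Lemma \ref{four}, and Theorem \ref{compatible} is proved. \qed

\section{Classification up to contactomorphism}\label{sec:class}

\subsection{Finding the Hopf fibration}

\begin{Proposition}\label{hopf}
Let a finite group $G<\SO(4)$ preserve a positive tight contact structure $\xi$, with coorientation character $w$. There is a unit vector $n\in\Im\HH$ such that $\Ad(g)n=w(g)n$ for all $g\in G$.
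\end{Proposition}

\begin{proof}
Let $\nu$ be a unit normal field of $\xi$, and consider the positive orthonormal frames $(\nu,e_1,e_2)$ on $S^3$. Modulo constant rotations of $(e_1,e_2)$, they form an affine space over $C^\infty(S^3,\R)/\R$. The group acts affinely on this space, by $(e_1,e_2)\mapsto(g_*e_1,w(g)g_*e_2)$, so it has a fixed point. We obtain a frame on which each $g$ acts by a constant matrix $E(g)\in\SO(3)$. The representation $E$ contains $w$. It therefore suffices to show that $E(g)$ and $\Ad(g)$ have the same trace for all $g$.

Let $w(g)=1$. The rotation angle of $E(g)$ depends, up to sign, only on the $\langle g\rangle$-equivariant plane bundle $\xi$. Indeed two oriented trivializations differ by a real angle function $h$, and if $h\circ g-h$ is constant then it vanishes. The group $\langle g\rangle$ is conjugate in $\SO(4)$ to a subgroup of $\U(2)$. By Theorem \ref{compatible}, the bundle $\xi$ is equivariantly isomorphic to a linear contact structure whose coorientation $g$ preserves. For the latter we can take $E=\Ad$. So the traces agree.

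Let $w(g)=-1$. Then $E(g)$ is a half-turn. The previous paragraph, applied to $g^2$, gives $\Ad(g)^2=1$. We have to exclude $\Ad(g)=1$, in which case $g$ is a right multiplication.

Let $\phi:S^3\to\SO(3)$ express our frame in terms of $(iq,jq,kq)$, and let $\tilde\phi:S^3\to S^3$ be a lift. Then $\phi(gq)=\phi(q)E(g)^{-1}$. A lift of a half-turn has square $-1$, so
$$\tilde\phi(g^2q)=-\tilde\phi(q).$$
On the other hand, both frames descend to the lens space $S^3/\langle g^2\rangle$. There $\xi$ is isotopic to $\st$, by (F5), or by \cite{El1} if $g^2=1$. Any two oriented trivializations of a plane field on a lens space are homotopic. So $\phi$ is null-homotopic on the lens space, and $\tilde\phi$ is $g^2$-invariant. This is a contradiction.
\end{proof}

\subsection{Conjugacy in $\NN$}

\begin{Lemma}\label{rotate}
Let $n,n'$ be unit vectors on which $G<\SO(4)$ acts, through $\Ad$, by the same character $w$. Then some $z$ in the identity component of the centralizer of $G$ satisfies $\Ad(z)n=\pm n'$.
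\end{Lemma}

\begin{proof}
Assume $n'\ne\pm n$, and let $e$ be a unit vector orthogonal to both. Each $\Ad(g)$ is the identity or the half-turn about $e$, so $L\subset\{\pm1,\pm e\}$. The left multiplications by $\exp(te)$ commute with $G$ and rotate $n$ to $n'$.
\end{proof}

We also use an oriented form of de Rham's rigidity theorem, due to Garc\'ia-Hern\'andez and Williams \cite{GW}. If two representations of a finite group in $\mathrm O(4)$ are conjugate by an orientation-preserving diffeomorphism of $S^3$, then they are conjugate by an element of $\SO(4)$.

\begin{Lemma}\label{unique}
Let $G,G'<\NN$ be finite. Let $f$ be an orientation-preserving diffeomorphism with $fGf^{-1}=G'$ and $w_0(fgf^{-1})=w_0(g)$ for all $g\in G$. Then $G$ and $G'$ are conjugate in $\NN$.
\end{Lemma}

\begin{proof}
Choose $h\in\SO(4)$ with $hgh^{-1}=fgf^{-1}$ for all $g\in G$. The group $G$ acts by $w_0$ on both $i$ and $\Ad(h)^{-1}i$. With $z$ as in Lemma \ref{rotate}, the element $hz$ lies in $\NN$ and conjugates $G$ to $G'$.
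\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Contactomorphisms preserve the orientation. By \cite{DL}, an orientation-preserving diffeomorphism conjugates the given group to some $G<\SO(4)$. It carries $\st$ to a positive tight $G$-invariant structure $\xi$. By Proposition \ref{hopf}, after a further conjugation by a left multiplication, $G<\NN$ and $\xi$ is compatible with $G$. Composing with the map given by Theorem \ref{compatible}, we get a contactomorphism of $(S^3,\st)$ which conjugates the given group to $G$.

The second statement follows from Lemma \ref{unique}, since conjugation by a contactomorphism preserves the coorientation character.
\end{proof}

\subsection{Spherical orbifolds}

\begin{proof}[Proof of Theorem \ref{orbifolds}]
By Proposition \ref{hopf} and Theorem \ref{compatible}, a positive universally tight structure on $\mathcal O$ is the image of a linear one under an orientation-preserving diffeomorphism of $\mathcal O$. Every diffeomorphism of $\mathcal O$ is isotopic to an isometry \cite{MS1}. So the structure is isotopic to a linear one.

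The coorientation character is invariant under isotopy. By Lemma \ref{rotate}, it determines a $G$-invariant linear structure up to isotopy. Hence the isotopy classes correspond to the distinct characters $G\to\{\pm1\}$ contained in $\Ad$, and the trivial character gives the coorientable class. The image of $\Ad$ is $L/\{\pm1\}<\SO(3)$, and the table follows.

By Theorem \ref{main} and \cite{GW}, the diffeomorphism classes correspond to the $\NN$-conjugacy classes of subgroups of $\NN$ which are conjugate to $G$ in $\SO(4)$. Each such class determines a Seifert fibration of $\mathcal O$, up to equivalence, which is covered by the Hopf fibration. Every fibration of this kind arises in this way, by \cite[Lemma 4.2]{MS2}. An orientation-preserving equivalence between two of them lifts to a diffeomorphism of $S^3$ preserving the Hopf fibration. The lift respects $w_0$, which records the orientation of the fibers. By Lemma \ref{unique} the correspondence is injective.
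\end{proof}

\begin{example}
Let $G$ consist of the maps $(z_1,z_2)\mapsto(\pm z_1,\pm z_2)$. Then $\mathcal O$ is the $3$-sphere with a singular Hopf link of index two, and $L$ is cyclic of order $4$. So $\mathcal O$ has exactly two positive universally tight contact structures. The singular link is transverse for the coorientable one and Legendrian for the other. They correspond to the two fibrations of $\mathcal O$ described in \cite[\S2.6]{MS2}, with bases $S^2(2,2)$ and $D^2$ respectively.
\end{example}

\begin{thebibliography}{HKM}

\bibitem[Be]{Be} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

\bibitem[BLP]{BLP} M. Boileau, B. Leeb, J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005).

\bibitem[DL]{DL} J. Dinkelbach, B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009), 1129--1173.

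\bibitem[El1]{El1} Y. Eliashberg, \emph{Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem[El2]{El2} Y. Eliashberg, \emph{Legendrian and transversal knots in tight contact 3-manifolds}, in: Topological methods in modern mathematics, Publish or Perish, 1993, 171--193.

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev, \emph{The space of tight contact structures on $\R^3$ is contractible}, arXiv:2108.09452.

\bibitem[Et]{Et} J. Etnyre, \emph{On knots in overtwisted contact structures}, Quantum Topol. 4 (2013), 229--264.

\bibitem[EH]{EH} J. Etnyre, K. Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. 1 (2001), 63--120.

\bibitem[GW]{GW} L. E. Garc\'ia-Hern\'andez, B. Williams, \emph{Linear and smooth oriented equivalence of orthogonal representations of finite groups}, preprint, 2024.

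\bibitem[Gh]{Gh} P. Ghiggini, \emph{On tight contact structures with negative maximal twisting number on small Seifert manifolds}, Algebr. Geom. Topol. 8 (2008), 381--396.

\bibitem[Gi1]{Gi1} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem[Gi2]{Gi2} E. Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem[Gi3]{Gi3} E. Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem[HKP]{HKP} S. Harvey, K. Kawamuro, O. Plamenevskaya, \emph{On transverse knots and branched covers}, Int. Math. Res. Not. (2009), 512--546.

\bibitem[Ho]{Ho} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem[HKM]{HKM} K. Honda, W. Kazez, G. Mati\'c, \emph{Tight contact structures on fibered hyperbolic 3-manifolds}, J. Differential Geom. 64 (2003), 305--358.

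\bibitem[Ma]{Ma} P. Massot, \emph{Geodesible contact structures on 3-manifolds}, Geom. Topol. 12 (2008), 1729--1776.

\bibitem[MS1]{MS1} M. Mecchia, A. Seppi, \emph{Isometry groups and mapping class groups of spherical 3-orbifolds}, Math. Z. 292 (2019), 1291--1314.

\bibitem[MS2]{MS2} M. Mecchia, A. Seppi, \emph{On the diffeomorphism type of Seifert fibered spherical 3-orbifolds}, arXiv:2005.12023.

\bibitem[OS]{OS} F. \"Ozt\"urk, N. Salepci, \emph{Real tight contact structures on lens spaces and surface singularities}, J. Topol. Anal.

\bibitem[To]{To} M. Torresani, \emph{Classification of anti-invariant tight contact structures on various 3-manifolds}, arXiv:2601.14040.

\bibitem[Wu]{Wu} H. Wu, \emph{Legendrian vertical circles in small Seifert spaces}, Commun. Contemp. Math. 8 (2006), 219--246.

\end{thebibliography}

\end{document}
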